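\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\tilde{\omega}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[A Short Proof for Population-Mean-Based Aggregation]
{The Wisdom of the Crowd and Higher-Order Beliefs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Mueller-Frank and Pai show that Population-Mean-Based Aggregation (PMBA) learns an unknown state from agents' beliefs and a few agents' forecasts of the average belief. We give a short, self-contained proof of their theorem, for any finite number of states and under their limited correlation assumption. The error in each forecast is a conditional expectation of the sampling error in the average belief, so one variance bound controls every input to the procedure. The same argument gives a finite-sample guarantee. We also show that the procedure's full-rank requirement on realized beliefs does not follow from the assumptions on the prior, and we give a condition under which it does.
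\end{abstract}

\maketitle

\section{Introduction}
Since at least \citet{galton1907}, the ``wisdom of the crowd'' has suggested that many noisy opinions can be turned into one accurate answer. The difficulty is that whoever collects the opinions seldom knows how they were formed.

Consider a principal who asks many Bayesian agents for their beliefs about an unknown state. If their signals are not too correlated, the average belief settles near a value that depends only on the state. But the principal does not know which value goes with which state, and first-order beliefs alone cannot in general tell her \citep{prelec2017,arieli2017}.

\citet{cmp2021}, henceforth CMP, solve this problem with \emph{Population-Mean-Based Aggregation} (PMBA). The principal asks a few agents to forecast the average belief, and obtains the missing values by inverting a matrix. The main theorem of CMP (their Theorem~1) says that this procedure recovers the state in probability. Their proof has two limit arguments. One shows that the average belief concentrates given the state. The other shows that the forecasts converge, by conditioning also on the forecaster's signal and separating the agents who are correlated with her from those who are nearly independent of her.

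In this paper we show that the second argument can be dropped, and we reduce the first to two displayed lines.

\subsection{Summary of Model and Results}
We work in the model of CMP, with finitely many states, an arbitrary signal space, and heterogeneous, correlated agents.
\begin{enumerate}
\item \textbf{A short proof.} Section~\ref{sec:pmba} states the theorem and proves it in full. Nothing from CMP, or from later sections, is used in the proof.
\item \textbf{The selection step.} PMBA requires the forecasters' realized beliefs to be linearly independent. CMP's proof asserts that such agents can always be found. Section~\ref{sec:selection} shows that this can fail under their assumptions, so the theorem has to be understood as applying when the requirement is met. It is met almost surely if, for instance, there are finitely many types of agents.
\item \textbf{Finite samples.} Section~\ref{sec:finite} turns the proof into an explicit bound on the probability of error.
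\end{enumerate}

The idea is as follows. Call the gap between the average belief and its state-contingent limit the \emph{sampling error}. If there were no sampling error, the forecasts would satisfy the principal's linear equations exactly. The amount by which an agent's forecast misses its equation is therefore her own expectation of the sampling error. In mean square, an expectation is no larger than the quantity being predicted, however her signal is correlated with the signals of others.

\section{Population-Mean-Based Aggregation}\label{sec:pmba}

\subsection{General Model and Notation}
The agents are $N=\{1,2,\ldots\}$ and the states are $\Omega=\{\omega_1,\ldots,\omega_L\}$. The true state $\tw$ and the signals $(s_i)_{i\in N}$, which take values in a measurable space $(S,\mathcal F)$, are drawn from a common prior $P$ under which every state has positive probability. The agents know $P$ and the principal does not. Write $P^S_{i,\omega}$ for the law of $s_i$ in state $\omega$.

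Agent $i$'s belief is the random row vector $\mu_i$ with coordinates $\mu_{i,k}=P(\tw=\omega_k\mid s_i)$. Let
\[
\hat\mu^n=\frac1n\sum_{j=1}^n\mu_j,
\qquad
\bar\mu(\omega)=\lim_{n\to\infty}\E[\hat\mu^n\mid\omega].
\]
As in CMP, the existence of this limit is part of the model. Let $\bar{\bm\mu}$ be the $L\times L$ matrix whose $k$-th row is $\bar\mu(\omega_k)$. Vectors carry the Euclidean norm and matrices the operator norm.

\subsection{PMBA Procedure}
The three assumptions below are those of CMP, with the same numbering.

\begin{assumption}\label{ass:1}
\leavevmode
\begin{enumerate}
\item For each $i$, the laws $P^S_{i,\omega}$, $\omega\in\Omega$, have the same null sets.
\item (Limited correlation.) For each $\epsilon>0$ there is an integer $n(\epsilon)$ with the following property. Every agent $i$ has a set $N_i$ of at most $n(\epsilon)$ agents such that
\[
\bigl|P(s_i\in E,\,s_j\in E'\mid\omega)-P^S_{i,\omega}(E)\,P^S_{j,\omega}(E')\bigr|\le\epsilon
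\]
for all $j\notin N_i$, $E,E'\in\mathcal F$ and $\omega\in\Omega$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:distinct}
The rows of $\bar{\bm\mu}$ are distinct.
\end{assumption}

\begin{assumption}\label{ass:rank}
For each $i$, the support of $\mu_i$ contains $L$ linearly independent vectors.
\end{assumption}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Procedure 1: Population-Mean-Based Aggregation (CMP)}
\begin{enumerate}
\item Collect the agents' beliefs and compute $\hat\mu^n$.
\item Choose agents $I=(i_1,\ldots,i_L)$. The matrix $\bm\mu$ with rows $\mu_{i_1},\ldots,\mu_{i_L}$ is required to have full rank.
\item Ask each $i\in I$ for the forecast $\alpha_i^n=\E[\hat\mu^n\mid s_i]$. Stack these rows, in the same order, into a matrix $\bm\alpha^n$.
\item Announce $\hat\omega^n=\omega_k$, where the $k$-th row of $\bm\mu^{-1}\bm\alpha^n$ is a row nearest to $\hat\mu^n$.
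\end{enumerate}
\end{minipage}}
\end{center}

The selection $I$ may depend on the realized beliefs in any measurable way. As in CMP's proof, it is held fixed as $n$ grows. Let $F$ be the event that the requirement in Step~2 is met, so that the procedure can be run.

\begin{theorem}[CMP, Theorem 1]\label{thm:main}
Under Assumptions~\ref{ass:1}--\ref{ass:rank}, PMBA recovers the true state in probability: for every selection $I$,
\[
P\bigl(F\cap\{\hat\omega^n\neq\tw\}\bigr)\longrightarrow0 .
\]
Only Assumptions~\ref{ass:1}(2) and~\ref{ass:distinct} are needed for this conclusion.
\end{theorem}

\subsection{The Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $Z^n=\hat\mu^n-\bar\mu(\tw)$.

\textbf{Sampling error.} Fix a state $\omega$, a coordinate $k$ and $\epsilon>0$, and put $X_j=\mu_{j,k}\in[0,1]$. Since $X_j=\int_0^1\one\{X_j>t\}\,dt$, Fubini's theorem and Assumption~\ref{ass:1}(2) give, for $j\notin N_i$,
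\[
\Cov(X_i,X_j\mid\omega)=\int_0^1\!\!\int_0^1\Cov\bigl(\one\{X_i>t\},\one\{X_j>u\}\bigm|\omega\bigr)\,dt\,du\le\epsilon .
\]
For each $i$ there are at most $n(\epsilon)$ other covariances, each at most $1$. Hence
\begin{equation}\label{eq:var}
\Var\Bigl(\frac1n\sum_{j=1}^nX_j\Bigm|\omega\Bigr)\le\epsilon+\frac{n(\epsilon)}{n}.
\end{equation}
As $\epsilon$ is arbitrary and $\E[\hat\mu^n\mid\omega]\to\bar\mu(\omega)$, we get $\E\|Z^n\|^2\to0$.

\textbf{Forecast errors.} By the definition of $\mu_i$, we have $\E[\bar\mu(\tw)\mid s_i]=\mu_i\bar{\bm\mu}$. Subtracting this from $\alpha_i^n$ and applying Jensen's inequality,
\begin{equation}\label{eq:key}
\alpha_i^n-\mu_i\bar{\bm\mu}=\E[Z^n\mid s_i],
\qquad\text{so}\qquad
\E\|\alpha_i^n-\mu_i\bar{\bm\mu}\|^2\le\E\|Z^n\|^2\to0 .
\end{equation}

\textbf{State identification.} The matrix $\bm\mu$ does not depend on $n$, so by~\eqref{eq:key},
\[
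\bm\mu^{-1}\bm\alpha^n-\bar{\bm\mu}=\bm\mu^{-1}\bigl(\bm\alpha^n-\bm\mu\bar{\bm\mu}\bigr)\to0
\]
in probability on $F\cap\{I=J\}$ for each fixed tuple $J$. There are countably many tuples, so the same holds on $F$. Thus, on $F$, the distance from $\hat\mu^n$ to the $k$-th row of $\bm\mu^{-1}\bm\alpha^n$ converges in probability to $\|\bar\mu(\tw)-\bar\mu(\omega_k)\|$. This limit is zero for the true state and, by Assumption~\ref{ass:distinct}, positive for every other state.
\end{proof}

The saving is in~\eqref{eq:key}. CMP compute the limit of $\E[\hat\mu^n\mid s_i,\omega]$, which calls for a law of large numbers under $P(\cdot\mid s_i,\omega)$. Passing to that measure from $P(\cdot\mid\omega)$ takes some care: agents outside $N_i$ are only approximately independent of $i$, and each value of $s_i$ may have probability zero. The proof above never conditions on the signal and the state together, and it uses limited correlation only once.

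\section{The Selection Step}\label{sec:selection}
Theorem~\ref{thm:main} concerns the event $F$ and a selection that does not change with $n$. We now show that neither qualification can simply be removed. Omitted proofs are in Appendix~\ref{app:proofs}.

\subsection{Existence of a Full-Rank Selection}
Let $F^*$ be the event that some $L$ agents have linearly independent beliefs. List all tuples in order of their largest index, and select the first one of full rank. For this rule $F=F^*$, and on $F^*$ the selected agents are among the first $n$ once $n$ is large. By Theorem~\ref{thm:main}, the probability of success then tends to $P(F^*)$. No selection does better, because PMBA is undefined outside $F^*$.

Step~2 of CMP's proof infers from Assumption~\ref{ass:rank} that a full-rank selection exists. That assumption, however, concerns the beliefs an agent could hold, and these need not be realized.

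\begin{example}\label{ex:exist}
There are two equally likely states, and signals in $\{a,b\}$ are conditionally independent. With $c_i=1-4^{-i}$, let
\[
P(s_i=a\mid\omega_1)=c_i,\qquad P(s_i=a\mid\omega_2)=c_i/2 .
\]
Assumption~\ref{ass:1} holds with $N_i=\{i\}$. Agent $i$'s belief in $\omega_1$ is $2/3$ after $a$. After $b$ it is $(1-c_i)/(2-\frac32c_i)$, which is below $1/2$ and tends to $0$. So Assumption~\ref{ass:rank} holds. Assumption~\ref{ass:distinct} holds because $\bar\mu(\omega_1)=(\frac23,\frac13)$ and $\bar\mu(\omega_2)=(\frac13,\frac23)$. Yet in state $\omega_1$, with probability at least $1-\sum_i4^{-i}=2/3$, every agent sees $a$ and all beliefs coincide. Hence $P(F^*)\le2/3$.
\end{example}

If CMP's theorem is read as also asserting that Step~2 can be carried out almost surely, it is therefore false. That stronger reading is correct under a mild extra condition, which covers conditionally i.i.d.\ signals and any population with finitely many types.

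\begin{proposition}\label{prop:exist}
Suppose that Assumptions~\ref{ass:1} and~\ref{ass:rank} hold, and that infinitely many agents have the same family of signal laws $(P^S_{i,\omega})_{\omega\in\Omega}$. Then $P(F^*)=1$.
\end{proposition}

\subsection{Selections That Change with the Sample}
A principal who chooses new forecasters for each $n$ may choose ever more similar beliefs, so that inversion magnifies the forecast errors faster than they shrink.

\begin{proposition}\label{prop:moving}
There are a prior satisfying Assumptions~\ref{ass:1}--\ref{ass:rank} and selections $I^n$ among the first $n$ agents, of full rank with probability tending to one, for which PMBA errs with probability tending to $1/2$.
\end{proposition}

The next section gives a guarantee that does cover changing selections, in terms of the size of $\bm\mu^{-1}$.

\section{Finite-Sample Performance}\label{sec:finite}
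Let $\bar\mu^n(\omega)=\E[\hat\mu^n\mid\omega]$, and define
\[
\Delta_n=\min_{\omega\ne\omega'}\|\bar\mu^n(\omega)-\bar\mu^n(\omega')\|,
\qquad
v_n=\inf_{\epsilon>0}\Bigl(\epsilon+\frac{n(\epsilon)}{n}\Bigr).
\]
Then $v_n\to0$, and under conditional independence we may take $v_n=1/n$. The following result does not require the limits $\bar\mu(\omega)$ to exist.

\begin{proposition}\label{prop:finite}
Suppose that Assumption~\ref{ass:1}(2) holds. Fix $n$ with $\Delta_n>0$, and let $I$ be chosen by any rule from a fixed pool $A$ of $m$ agents. Then for every $K>0$,
\[
P\bigl(F\cap\{\|\bm\mu^{-1}\|\le K\}\cap\{\hat\omega^n\ne\tw\}\bigr)\le\frac{8L(1+mK^2)\,v_n}{\Delta_n^2}.
\]
\end{proposition}

\begin{proof}
Put $Z=\hat\mu^n-\bar\mu^n(\tw)$, so that $\E\|Z\|^2\le Lv_n$ by~\eqref{eq:var}. Let $\bar{\bm\mu}^n$ have rows $\bar\mu^n(\omega_k)$. As in~\eqref{eq:key}, $\alpha_i^n-\mu_i\bar{\bm\mu}^n=\E[Z\mid s_i]$. When $\|\bm\mu^{-1}\|\le K$, every row of $\bm\mu^{-1}\bm\alpha^n-\bar{\bm\mu}^n$ therefore has norm at most
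\[
e=K\Bigl(\sum_{i\in A}\bigl\|\E[Z\mid s_i]\bigr\|^2\Bigr)^{1/2}.
\]
The true state's row of $\bm\mu^{-1}\bm\alpha^n$ is then within $e+\|Z\|$ of $\hat\mu^n$, and every other row is at distance at least $\Delta_n-e-\|Z\|$. An error thus forces $\Delta_n^2\le4(e+\|Z\|)^2\le8(e^2+\|Z\|^2)$. Since $\E[e^2]\le mK^2Lv_n$ by Jensen's inequality, Markov's inequality gives the bound.
\end{proof}

\section{Related Literature and Conclusions}
The model, the procedure and Theorem~\ref{thm:main} are due to CMP. So is the overall plan of combining a law of large numbers with iterated expectations and a matrix inversion. Their Section~4 has a finite-sample guarantee for a regression version of PMBA, assuming conditionally independent beliefs and independent sub-Gaussian reporting errors. Proposition~\ref{prop:finite} has a weaker dependence on the confidence level, but it applies to the original procedure and allows correlation.

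The use of second-order beliefs to identify the state goes back to the Surprisingly Popular procedure of \citet{prelec2017}; see also \citet{wilkening2022}. \citet{libgober2021} recovers the information structure by regressing second-order on first-order beliefs, in a continuum population with conditionally i.i.d.\ signals. There, as whenever agents forecast a limiting average, the linear relation between the two orders of belief is exact. Equation~\eqref{eq:key} is that relation with its finite-population remainder. The possibility that all reported beliefs coincide is considered by \citet{kong2024} for finitely many conditionally i.i.d.\ forecasters. Example~\ref{ex:exist} shows that with heterogeneous agents it can persist in an infinite population.

The probabilistic tools are classical. The covariance formula is Hoeffding's identity \citep[see][]{lehmann1966}, and the inequality in~\eqref{eq:key} is the contraction property of conditional expectation \citep[Theorem~5.1.4]{durrett2010}. Inequality~\eqref{eq:var} is the usual variance proof of the weak law of large numbers. It is a condensed form of the concentration lemma in CMP's Appendix~A, and \citet{pivato2017} bases jury theorems on the same kind of small average covariance.

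Our contribution to the proof is the observation that the forecasts need no limit argument of their own. Once the average belief concentrates, Bayesian forecasts of it satisfy the principal's linear equations approximately, with no further appeal to the correlation structure.

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2017)]{arieli2017}
Arieli, I., Y. Babichenko, and R. Smorodinsky (2017): ``When is the Crowd Wise?'' SSRN 3083608.

\bibitem[Chen et~al.(2021)]{cmp2021}
Chen, Y.-C., M. Mueller-Frank, and M.~M. Pai (2021): ``The Wisdom of the Crowd and Higher-Order Beliefs,'' arXiv:2102.02666. Numbering refers to the revised version, which includes the regression analysis and the experiment.

\bibitem[Durrett(2010)]{durrett2010}
Durrett, R. (2010): \emph{Probability: Theory and Examples}, 4th ed., Cambridge University Press.

\bibitem[Galton(1907)]{galton1907}
Galton, F. (1907): ``Vox Populi,'' \emph{Nature}, 75, 450--451.

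\bibitem[Kong(2024)]{kong2024}
Kong, Y. (2024): ``Peer Expectation in Robust Forecast Aggregation: The Possibility/Impossibility,'' arXiv:2402.06062.

\bibitem[Lehmann(1966)]{lehmann1966}
Lehmann, E.~L. (1966): ``Some Concepts of Dependence,'' \emph{Annals of Mathematical Statistics}, 37, 1137--1153.

\bibitem[Libgober(2021)]{libgober2021}
Libgober, J. (2021): ``Identifying Wisdom (of the Crowd): A Regression Approach,'' arXiv:2105.07097, revised 2023.

\bibitem[Pivato(2017)]{pivato2017}
Pivato, M. (2017): ``Epistemic Democracy with Correlated Voters,'' \emph{Journal of Mathematical Economics}, 72, 51--69.

\bibitem[Prelec et~al.(2017)]{prelec2017}
Prelec, D., H.~S. Seung, and J. McCoy (2017): ``A Solution to the Single-Question Crowd Wisdom Problem,'' \emph{Nature}, 541, 532--535.

\bibitem[Wilkening et~al.(2022)]{wilkening2022}
Wilkening, T., M. Martinie, and P.~D.~L. Howe (2022): ``Hidden Experts in the Crowd: Using Meta-Predictions to Leverage Expertise in Single-Question Prediction Problems,'' \emph{Management Science}, 68, 487--508.

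\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:selection}}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:exist}}
\begin{proof}
Restrict attention to the infinitely many agents with the same signal laws. Their beliefs have a common distribution in each state. Choose linearly independent $q_1,\ldots,q_L$ in the support of their unconditional belief distribution. By continuity of the determinant, there are open neighborhoods $U_k\ni q_k$ such that any choice of one vector from each $U_k$ is linearly independent.

Fix $k$ and $\omega$. We have $P(\mu_j\in U_k)>0$, so $c=P(\mu_j\in U_k\mid\omega)>0$ by Assumption~\ref{ass:1}(1). The derivation of~\eqref{eq:var} applies to any $n$ agents and any $[0,1]$-valued functions $X_j$ of their respective signals. Take $X_j=\one\{\mu_j\in U_k\}$. By Chebyshev's inequality, the probability in state $\omega$ that none of $n$ such agents has a belief in $U_k$ is at most $(\epsilon+n(\epsilon)/n)/c^2$. Letting $n\to\infty$ and then $\epsilon\to0$ shows that, almost surely, each $U_k$ contains some agent's belief.
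\end{proof}

\subsection{Proof of Proposition~\ref{prop:moving}}
\begin{proof}
Take two equally likely states and conditionally independent signals. An odd agent sees a symmetric binary signal of accuracy $2/3$. An even agent $i$ sees a null signal with probability $1/2$ in either state, and otherwise a symmetric binary signal of accuracy $2/3+4^{-i}$. Write $p_i=\mu_{i,1}$ and $g_i(\omega)=\E[p_i\mid\omega]$. The pair $(g_i(\omega_1),g_i(\omega_2))$ equals $(\frac59,\frac49)$ for odd $i$, and tends to $(\frac{19}{36},\frac{17}{36})$ along even $i$. So Assumption~\ref{ass:distinct} holds, and Assumptions~\ref{ass:1} and~\ref{ass:rank} are immediate.

Let $h_i(p)=p\,g_i(\omega_1)+(1-p)\,g_i(\omega_2)$. By conditional independence, for $i\le n$ the first coordinate of $\alpha_i^n$ is
\[
y_i=\frac1n\sum_{j=1}^nh_j(p_i)+\frac{r_i}{n},\qquad\text{where } r_i=p_i-h_i(p_i).
\]
The first term is an affine function of $p_i$, common to all agents, with slope in $[-1,1]$.

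Select an odd $i\le n$ with $p_i=2/3$ and an even $j\in(n/2,n]$ with $p_j=2/3+4^{-j}$. Such agents exist with probability tending to one, and their beliefs are linearly independent. Here $r_i=16/108$, while $r_j\to17/108$ as $j\to\infty$. Hence the line through $(p_i,y_i)$ and $(p_j,y_j)$ has slope
\[
\beta\ge-1+\frac{4^{j}(r_j-r_i)}{n}\longrightarrow\infty .
\]
The first column of $\bm\mu^{-1}\bm\alpha^n$ lists the values of this line at $p=1$ and $p=0$, namely $y_i+\beta/3$ and $y_i-2\beta/3$. The rows of $\bm\mu^{-1}\bm\alpha^n$ sum to one, as does $\hat\mu^n$, so the nearest row is determined by first coordinates. Both $y_i$ and the first coordinate of $\hat\mu^n$ lie in $[0,1]$. Once $\beta>6$, PMBA therefore announces $\omega_1$ whatever the true state.
\end{proof}

\end{document}
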